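\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\mA}{\mathsf{A}}
\newcommand{\mB}{\mathsf{B}}
\newcommand{\mC}{\mathsf{C}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title[Hodge numbers of moduli of bundles of large rank]{A limit theorem for the Betti and Hodge numbers of moduli spaces of stable bundles of large rank}
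\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Betti numbers of the moduli space of stable vector bundles on a curve are determined by the Harder--Narasimhan recursion, whose cancellations conceal their behavior in large rank. We find this behavior for every genus $g\ge2$ and every fixed degree, and more generally for degrees $d=o(n^{1/3})$, where $n$ is the rank. The Betti numbers are not asymptotically normal. They spread over a window of width $n^{5/4}$, and their limit law is that of the center of mass of the integrated super-Brownian excursion. We also obtain the bivariate limit law of the Hodge numbers and the asymptotics of the total Betti number, which in degree one is given by a product formula.
\end{abstract}

\maketitle

\section{Introduction}

Fix a smooth complex projective curve of genus $g\ge 2$. For coprime $n$ and $d$, the stable bundles of rank $n$ with a given determinant of degree $d$ form a smooth projective variety $\cN_{n,d}$ of dimension $(g-1)(n^2-1)$. Harder and Narasimhan \cite{HN} and Desale and Ramanan \cite{DR} found a recursion for its Betti numbers by counting points over finite fields, and Atiyah and Bott \cite{AB} derived the same recursion from gauge theory. Zagier \cite{Zagier} solved it as an alternating sum over the compositions of $n$. Earl and Kirwan \cite{EK} refined the recursion to Hodge numbers and computed the $\chi_y$-genus. For Hodge numbers of moduli of principal bundles, see the recent paper of Liu and Schaffhauser \cite{LS}.

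\begin{definition}
Write $h_{n,d}(k,j)$ for the Hodge number $h^{a,b}(\cN_{n,d})$ with $a+b=\dim\cN_{n,d}+k$ and $a-b=j$, and put
\[
H_{n,d}(t,w)=\sum_{k,j}h_{n,d}(k,j)\,t^kw^j,\qquad b_{n,d}=H_{n,d}(1,1).
\]
The \emph{Hodge distribution} is the law of the pair $(X_{n,d},Y_{n,d})$ that equals $(k,j)$ with probability $h_{n,d}(k,j)/b_{n,d}$. The \emph{Betti distribution} is the law of $X_{n,d}$.
\end{definition}

Hausel and Rodriguez-Villegas \cite{HRV} raised the problem of finding the limiting Betti distributions of moduli spaces of growing dimension. They met normal, Gumbel and Airy laws, and left open the case of Higgs bundles of large rank. Reineke \cite{ReinekeHilb} had earlier found the Airy law for noncommutative Hilbert schemes, and Griffin, Ono, Rolen and Tsai \cite{GORT} found further Gumbel laws. Recently, Choi and Kiem \cite{CK1,CK2} proved normal limit laws for moduli of pointed curves, and asked which geometric conditions produce asymptotic normality.

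For $\cN_{n,d}$ with $n\to\infty$, to our knowledge neither the limit law, nor its scale, nor the growth rate of the total Betti number $b_{n,d}$ was known. One obstacle is that each term of Zagier's formula has a pole of order $2n-2$ at $t=1$, the very point at which it has to be expanded.

In this paper, we answer these three questions for every fixed degree. The answer involves the center of mass $S$ of Aldous' integrated super-Brownian excursion \cite{Aldous}. We use the following facts, proved by Chassaing and Janson \cite{CJ}. The variable $S$ is symmetric, its moment generating function is everywhere finite, and
\begin{equation}\label{eq:S}
\E[S^{2k}]=\frac{(2k)!\,\sqrt\pi}{2^{(9k-4)/2}\,\Gamma((5k-1)/2)}\,a_k\qquad(k\ge1),
\end{equation}
where $a_1=1$ and $a_k=2(5k-4)(5k-6)a_{k-1}+\sum_{i=1}^{k-1}a_ia_{k-i}$. It is a mixture of nondegenerate centered normal variables, so it has a density $\mathsf f$ that is positive and continuous away from $0$. It is not normal, since $\E[S^4]/\E[S^2]^2=56/(5\pi)$. Define $\sigma>0$ by
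\[
\sigma^2=\frac{2g}{3}\sqrt{\frac{2g-2}{2g-1}}.
\]

\begin{theorem}\label{thm:main}
Let $n\to\infty$, and let $d=d(n)\ge1$ be coprime to $n$ with $d=o(n^{1/3})$.
\begin{enumerate}
\item The pair $(n^{-5/4}X_{n,d},\,n^{-1/2}Y_{n,d})$ converges in distribution to $(\sigma S,Y)$, where $Y$ is independent of $S$ and normal with mean $0$ and variance $(g-1)/2$.
\item The total Betti number satisfies
\[
b_{n,d}\sim\frac{g\sqrt{2g-1}}{4^g\sqrt\pi\,(g-1)^{5/2}}\Big(\frac g{g-1}\Big)^{2d-2}n^{-5/2}\bigg(\frac{(2g-1)^{2g-1}}{(g-1)^{2g-2}}\bigg)^{n}.
\]
\item If $k/(\sigma n^{5/4})\to x\ne0$, then the Betti number of $\cN_{n,d}$ in degree $\dim\cN_{n,d}+k$ is asymptotic to $b_{n,d}\,\mathsf f(x)/(\sigma n^{5/4})$.
\end{enumerate}
\end{theorem}

Since $\cN_{n,d}$ depends only on $\pm d$ modulo $n$, the hypothesis concerns the distance from $d$ to $n\bZ$. The proof has three parts: a system of $q$-difference equations with nonnegative coefficients that generates $H_{n,1}$, an expansion of that system at $t=1$, and a wall-crossing estimate that changes the degree. In degree one, the method describes the columns of the Hodge diamond separately, even far from the middle column.

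\begin{theorem}\label{thm:columns}
Put $N=(g-1)(n-1)$. For every $j$,
\begin{equation}\label{eq:product}
\sum_kh_{n,1}(k,j)=\binom{2N}{N+j}T_n,\qquad T_n=\frac{2g}{n((2g-1)n+1)}\binom{(2g-1)n+1}{n-1}.
\end{equation}
In particular $b_{n,1}=4^NT_n$. Suppose that $n\to\infty$ and $j/n\to\upsilon$ with $|\upsilon|<g-1$, and put $\sigma_\upsilon=\sigma\sqrt{1-\upsilon^2/g^2}$. Then the law of $n^{-5/4}X_{n,1}$ given $Y_{n,1}=j$ converges, with all its moments, to that of $\sigma_\upsilon S$. If also $k/(\sigma_\upsilon n^{5/4})\to x\neq0$ and $k\equiv j+\dim\cN_{n,1}\pmod 2$, then
\[
h_{n,1}(k,j)\sim\binom{2N}{N+j}T_n\,\frac{2\,\mathsf f(x)}{\sigma_\upsilon n^{5/4}}.
\]
\end{theorem}

Several of our tools come from elsewhere. Writing Harder--Narasimhan recursions as ordered products in a quantum torus goes back to Reineke \cite{ReinekeHN} and Kontsevich and Soibelman \cite{KS}; see \cite{MR} for curves. Following the conjugates of one element across walls is the framed wall-crossing of \cite{GMN}. Our difference equations are a boundary value problem for a local time discretization of the Ablowitz--Ladik lattice \cite{AL}, of the kind studied by Suris \cite{Suris}. The closest earlier result of this type that we know is the $q$-difference equation for Kronecker moduli of Astruc, Chapoton, Martinez and Reineke \cite{ACMR}. Finally, extracting a Painlev\'e~I recursion, such as the one for $a_k$, from the most singular terms of an expansion is a standard idea in matrix models \cite{DGZ}. The versions of these tools that we need are proved below.

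Section 2 recasts the Harder--Narasimhan recursion as an inverse scattering problem, and Section 3 solves that problem. Section 4 contains the asymptotic analysis and the proofs of both theorems. Section 5 lists what remains open.

\section{A scattering form of the Harder--Narasimhan recursion}

Throughout, we write
\[
q=t^2,\qquad\{m\}=t^{-m}-t^m,\qquad P(t)=(t+t^{-1}+w+w^{-1})^g,
\]
\[
G_n=\frac{\prod_{l=1}^nP(t^{2l-1})}{\{n\}\prod_{l=1}^{n-1}\{l\}^2}.
\]
Our geometric input is \cite[Theorem 1 and Lemma 3]{EK}. We substitute $(tw,t/w)$ for the two variables used there and multiply the series of rank $n$ by $t^{-(g-1)n^2}$. The result says that there are $f_{n,d}\in t^{-(g-1)n^2}\bQ(w)[[t]]$, for $n\ge1$ and $d\in\bZ$, such that
\begin{equation}\label{eq:HN}
G_n=\sum_{\substack{(n_1,d_1)+\dots+(n_k,d_k)=(n,d)\\ d_1/n_1>\dots>d_k/n_k}}q^{\sum_{i<j}(d_in_j-d_jn_i)}\prod_if_{n_i,d_i}
\end{equation}
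for all $n$ and $d$, and
\begin{equation}\label{eq:coprime}
f_{n,d}=P(t)H_{n,d}(t,w)/\{1\}\qquad\text{if }\gcd(n,d)=1.
\end{equation}
The generating function that we will compute is
\begin{equation}\label{eq:U}
U(x)=\sum_{n\ge1}c_nx^n,\qquad c_n=c_n(t,w)=\{n\}f_{n,1}=\frac{\{n\}}{\{1\}}P(t)H_{n,1}(t,w).
\end{equation}

Introduce symbols $e_{n,d}$, for $n\ge0$ and $d\in\frac12\bZ$, with the product
\[
e_{n,d}\,e_{n',d'}=q^{dn'-d'n}e_{n+n',d+d'}.
\]
With $x=e_{1,0}$ and $y^d=e_{0,d}$, we have $e_{n,d}=q^{nd}x^ny^d$ and $y^dx=q^{2d}xy^d$. For $\mu\in\bQ$, let $A_\mu=1+\sum_{d/n=\mu}f_{n,d}e_{n,d}$. For an interval $I$, let $A_I$ be the product of the $A_\mu$ with $\mu\in I$, in decreasing order of $\mu$. Then \eqref{eq:HN} reads
\begin{equation}\label{eq:factor}
A_{(0,\infty)}A_{(-\infty,0]}=1+\sum_{m\ge1}G_mx^m\sum_{d\in\bZ}(q^my)^d.
\end{equation}
Write $A_{(0,\infty)}^{-1}=\sum_nx^n\Psi_n(y)$, and let $\Psi(x,y)$ be the same sum in commuting variables.

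\begin{lemma}\label{lem:WH}
We have
\begin{equation}\label{eq:WH}
\Psi(x,y)=1-\sum_{m\ge1}G_mx^m\,\Psi(x,q^m)\,\frac{q^my}{1-q^my}.
\end{equation}
This equation determines the $\Psi_n$ recursively, as rational functions of $t,w,y$.
\end{lemma}

\begin{proof}
We first justify multiplying \eqref{eq:factor} by $A_{(0,\infty)}^{-1}$. The series $\sum x^n\phi_n(y)$ with $\phi_n\in\bQ(w)[[t,y]][t^{-1}]$ form a ring, which contains $A_{(0,\infty)}$ and its inverse. Consider the series $\sum x^m\psi_m(y)$ in which $\psi_0$ is of the same kind and, for $m\ge1$ and $d\in\bZ$, the coefficient of $y^d$ in $\psi_m$ has $q$-adic valuation at least $m\min(d,0)-\cO_m(1)$. One of them is $A_{(-\infty,0]}$. In the coefficient of $y^d$ in $\phi_n(q^{2m}y)\psi_m(y)$, the term that uses $[y^k]\phi_n$ has valuation at least $mk+m\min(d,0)-\cO_{m,n}(1)$. Thus all sums converge unconditionally, and these series form a left module over the ring.

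Since $\Psi_n(q^{2m}y)\sum_d(q^my)^d=\Psi_n(q^m)\sum_d(q^my)^d$, the multiplication gives
\[
A_{(-\infty,0]}=\sum_nx^n\Psi_n(y)+\sum_{n\ge0,\,m\ge1}G_m\Psi_n(q^m)\,x^{n+m}\sum_{d\in\bZ}(q^my)^d.
\]
The left side has no positive powers of $y$, and $\Psi-1$ has only positive powers of $y$. Collecting these powers proves \eqref{eq:WH}.
\end{proof}

Equation \eqref{eq:WH} prescribes the residues of $\Psi$ in terms of its values. The same pattern occurs in the Ablowitz--Ladik spectral problem, as we now explain. From here until Subsection \ref{sub:degree}, all variables commute.

Let $\bF=\bQ(t,w)$. A \emph{potential} is a pair $(r,s)$ with $r\in\bF[[x]]$ and $s\in x\bF[[x]]$. Put
\[
\cL(x,y)=\begin{pmatrix}1&r(x)\\-y\,s(x)&y\end{pmatrix},
\]
and define column vectors $Z^\pm\in\bF(y)[[x]]^2$ by
\begin{align*}
\cL(x,y)Z^+(qx,y)&=Z^+(x,y),&Z^+(0,y)&=(1,0)^{\mathsf T},\\
\cL(x,y)Z^-(qx,y)&=yZ^-(x,y),&Z^-(0,y)&=(r(0),y-1)^{\mathsf T}.
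\end{align*}
For $n\geq1$, the coefficient of $x^n$ is obtained from the earlier ones by inverting $I-q^n\cL(0,y)$ or $yI-q^n\cL(0,y)$. The determinants are $(1-q^n)(1-q^ny)$ and $(1-q^n)y(y-q^n)$. So a solution of either equation is determined by its constant term. Moreover, away from $y=0$, the coefficients of $Z^\pm$ have at most simple poles, located at $y=q^{\mp m}$ with $m\ge1$.

At $y=q^{-m}$, the power series solutions of the first equation with zero constant term form a space of dimension at most one. Indeed, only the matrix with $n=m$ is singular, and its kernel is a line. This space contains both the residue of $Z^+$ and the nonzero series $x^mZ^-(x,q^{-m})$. The same argument applies to the second equation at $y=q^m$. Hence there are \emph{norming constants} $\nu_m^\pm\in\bF$ such that
\begin{equation}\label{eq:norming}
\begin{aligned}
(1-q^my)Z^+(x,y)\big|_{y=q^{-m}}&=\nu_m^+x^mZ^-(x,q^{-m}),\\
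(1-q^m/y)Z^-(x,y)\big|_{y=q^{m}}&=\nu_m^-x^mZ^+(x,q^{m}).
\end{aligned}
\end{equation}

\begin{proposition}\label{prop:criterion}
For a potential $(1,s)$, we have $\nu_m^+=\nu_m^-$ for all $m$, and $\nu_1^+=s'(0)/(q-1)$. If $\nu_m^+=-G_m$ for all $m$, then $s(x)=U(tx)$ and
\begin{equation}\label{eq:three}
(1+y)\Psi(x,y)=\Psi(x/q,y)+y(1+s(x))\Psi(qx,y).
\end{equation}
\end{proposition}

\begin{proof}
Let $\psi=\sum\psi_n(y)x^n$ be the first entry of $Z^+$. Eliminating the second entry shows that $\psi$ satisfies \eqref{eq:three}. Thus $\psi_0=1$ and
\begin{equation}\label{eq:psin}
(1-q^{-n})(1-q^ny)\psi_n=y\sum_{k=1}^n([x^k]s)\,q^{n-k}\psi_{n-k}.
\end{equation}
The first entry of $Z^-$ satisfies \eqref{eq:three} with $1/y$ in place of $y$, so it is $\psi(x,1/y)$. The first entries of \eqref{eq:norming} now give $\nu_m^+=\nu_m^-$, and the case $n=1$ of \eqref{eq:psin} gives $\nu_1^+$.

By \eqref{eq:psin}, each $\psi_n$ with $n\ge1$ vanishes at $y=0$ and is regular at $y=\infty$. Expanding in partial fractions and using \eqref{eq:norming}, we get
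\[
\psi(x,y)=1+\sum_{m\ge1}\nu_m^+x^m\psi(x,q^m)\frac{q^my}{1-q^my}.
\]
If $\nu_m^+=-G_m$ for all $m$, then $\psi=\Psi$ by Lemma \ref{lem:WH}. The coefficient of $e_{n,1}$ in $A_{(0,\infty)}$ is $f_{n,1}$, so $[y]\Psi_n=-q^nf_{n,1}$. The coefficient of $y$ in \eqref{eq:psin} then gives $[x^n]s=(1-q^n)f_{n,1}=t^nc_n$.
\end{proof}

\section{Generating function of the Hodge numbers in degree one}

In this section, we construct a potential whose norming constants are $-G_m$. This gives the following description of $U$, which involves no subtraction and has no pole at $t=1$.

\begin{proposition}\label{prop:system}
The equations
\begin{equation}\label{eq:system}
\begin{aligned}
r_i(x)&=r_{i-1}(x)+tw\,r_{i-1}(qx)\big(1+r_{i-1}(x)s_i(x)\big),\\
s_{i-1}(x)&=s_i(x)+tw\,s_i(x/q)\big(1+r_{i-1}(x)s_i(x)\big)
\end{aligned}
\qquad(1\le i\le g),
\end{equation}
with the boundary conditions $r_0=1$ and $s_g=w^{-g}x\,r_g$, have a unique solution in $\bZ[t^{\pm1},w^{\pm1}][[x]]$. This solution satisfies $s_0=U$.
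\end{proposition}

\begin{proof}
Every $s_i$ is divisible by $x$. The $r_i$ modulo $x^n$ therefore determine $s_g,\dots,s_0$, and then $r_1,\dots,r_g$, modulo $x^{n+1}$. This proves existence and uniqueness.

For the rest of this proof we replace $x$ by $tx$. The system is unchanged, the second boundary condition becomes $s_g=tw^{-g}x\,r_g$, and we must show that $s_0(x)=U(tx)$. Put $\alpha=tw$. Two lemmas will let us follow the norming constants along the potentials $(r_i,s_i)$.

\begin{lemma}\label{lem:darboux}
Let $(r,s)=(r_{i-1},s_{i-1})$ and $(\tilde r,\tilde s)=(r_i,s_i)$. Then
\[
\tilde\nu_m^+=\nu_m^+/(1+\alpha q^{-m}),\qquad\tilde\nu_m^-=(1+\alpha q^m)\nu_m^-.
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:darboux}]
Define
\[
\alpha_1(x)=\frac{\alpha}{1+\alpha r(x)\tilde s(x/q)},\qquad
M(x)=I+\alpha_1(x)\begin{pmatrix}1\\\tilde s(x/q)\end{pmatrix}\begin{pmatrix}y&-r(x)\end{pmatrix}.
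\]
By \eqref{eq:system}, $\alpha_1(x)(1+rs)=\alpha(1+r\tilde s)=\alpha_1(qx)(1+\tilde r\tilde s)$. Using this and \eqref{eq:system} once more, we find
\[
M(x)\cL(x,y)=\begin{pmatrix}1+\alpha y(1+r\tilde s)&r\\-y\tilde s&y\end{pmatrix}=\tilde\cL(x,y)M(qx).
\]
So $M$ takes solutions for $\cL$ to solutions for $\tilde\cL$. Comparing constant terms, with $\tilde r(0)=(1+\alpha)r(0)$, gives $MZ^+=(1+\alpha y)\tilde Z^+$ and $MZ^-=\tilde Z^-$. Since $M$ is polynomial in $y$, we may apply it to \eqref{eq:norming}, and the claim follows.
\end{proof}

\begin{lemma}\label{lem:reflect}
If a potential satisfies $s=tw^{-g}x\,r$, then
\[
\nu_{m+1}^+=\frac{w^{-g}\nu_m^-}{\{m\}\{m+1\}}\qquad(m\ge1).
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:reflect}]
Put $y'=1/(qy)$ and
\[
J(x)=\begin{pmatrix}0&1\\-w^{-g}x/t&0\end{pmatrix}.
\]
Direct multiplication shows that $J(x)\cL(x,y)=y\,\cL(x,y')J(qx)$. Comparing constant terms gives the first of the identities
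\[
JZ^-(x,y)=(y-1)Z^+(x,y'),\qquad JZ^+(x,y)=\frac{w^{-g}x}{t(1-y')}Z^-(x,y').
\]
The second follows on multiplying the first by $J$ and exchanging $y$ with $y'$. Now apply $J$ to the second line of \eqref{eq:norming}. Since $1-q^m/y=1-q^{m+1}y'$, we obtain
\[
(q^m-1)\nu_{m+1}^+=\frac{w^{-g}\nu_m^-}{t(1-q^{-m-1})},
\]
which is the claim.
\end{proof}

We return to the proposition. Let $\nu_m$ be the common value of $\nu_m^\pm$ for the potential $(1,s_0)$. Applying Lemma \ref{lem:darboux} $g$ times, and Lemma \ref{lem:reflect} to $(r_g,s_g)$, we get
\[
\nu_{m+1}=\frac{w^{-g}(1+\alpha q^m)^g(1+\alpha q^{-m-1})^g}{\{m\}\{m+1\}}\,\nu_m=\frac{P(t^{2m+1})}{\{m\}\{m+1\}}\,\nu_m.
\]
The sequence $G_m$ obeys the same recursion. Also $s_0'(0)=tw^{-g}(1+\alpha)^g(1+\alpha/q)^g=tP(t)$, so $\nu_1=-G_1$. Hence $\nu_m=-G_m$ for all $m$, and Proposition \ref{prop:criterion} finishes the proof.
\end{proof}

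The proof also establishes \eqref{eq:three} with $s(x)=U(tx)$, which will be needed when we change the degree. At $t=1$, the system can be solved explicitly. Put
\[
\Omega=(1+w)^2/w,\qquad z=\Omega^{g-1}x,
\]
and let $R_0\in z\bZ[[z]]$ be the solution of $R_0=z(1+R_0)^{2g-1}$.

\begin{corollary}\label{cor:tone}
At $t=1$, we have $r_i=\eta^i$ and $s_i=w^{-g}x\eta^{2g-i}$, where $\eta=(1+w)(1+R_0)$. Consequently $U|_{t=1}$ equals $U_0:=\Omega R_0(1+R_0)$, and $H_{n,1}(1,w)=\Omega^{(g-1)(n-1)}T_n$.
\end{corollary}

\begin{proof}
For these $r_i$ and $s_i$, each equation in \eqref{eq:system} becomes $\eta=1+w+w^{1-g}x\eta^{2g-1}$, which is the equation defining $R_0$. The uniqueness argument also applies at $t=1$. Hence $U_0=\Omega z(1+R_0)^{2g}$, and Lagrange inversion gives $[z^n]U_0=\Omega\,nT_n$. Finally, $c_n(1,w)=n\Omega^gH_{n,1}(1,w)$.
\end{proof}

This proves \eqref{eq:product}. For $g=2$, it gives $b_{n,1}=1,8,96,1408,\dots$. The values for $n=2,3$ agree with the explicit formulas in \cite[Section 3]{EK}.

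\section{Main result}

Let $\Lambda=\bC[w^{\pm1},(1+w)^{-1}]$, and put
\[
\lambda=\frac{w-1}{w+1},\qquad\mA=\frac{(g-1)(2g-1)}{4g^2},\qquad\mB=\frac{g-1}3\Big(1-\frac{(g-1)^2\lambda^2}{g^2}\Big).
\]
At $w=1$, we have $\mB\sqrt{2/\mA}=\sigma^2$. Both theorems of the introduction will be derived from the following moment estimate.

\begin{theorem}\label{thm:moments}
Fix $k\ge1$. The functions
\[
m_{k,n}(w)=n^{-5k/2}\,\frac{(t\partial_t)^{2k}H_{n,1}(t,w)|_{t=1}}{H_{n,1}(1,w)}\qquad(n\ge1)
\]
lie in one finite-dimensional subspace of $\Lambda$. As $n\to\infty$, they converge in that subspace to $(\mB\sqrt{2/\mA})^k\,\E[S^{2k}]$.
\end{theorem}

\subsection{Notations and conventions}

We set $t=e^\eps$ and regard the series of Proposition \ref{prop:system} as elements of $\Lambda[[z,\eps]]$. With $\partial=z\,d/dz$, the substitution $x\mapsto q^{\pm1}x$ is the operator $e^{\pm2\eps\partial}$. Define $R\in z\Lambda[[z,\eps]]$ by $U=\Omega R(1+R)$, so that $R|_{\eps=0}=R_0$. The hard Lefschetz theorem gives
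\begin{equation}\label{eq:lefschetz}
h_{n,d}(-k,j)=h_{n,d}(k,j)\ge h_{n,d}(k+2,j)\qquad(k\ge0).
\end{equation}
In particular, $U$ and $R$ are even in $\eps$.

Let $\rho,u_1,u_2,\dots$ be indeterminates, and give $u_j$ weight $j$. Put
\[
\cB=\Lambda[\rho,(1+\rho)^{-1},(1+2\rho)^{-1}],\qquad f'=\frac{\rho(1+\rho)}{1+2\rho}\,\frac{df}{d\rho}.
\]
Thus the prime now denotes the derivative with respect to $\log(\rho(1+\rho))$. Let $\cD$ be the ring of series $F=\sum_{k\ge0}\eps^kF_k$ in which $F_k\in\cB[u_1,u_2,\dots]$ has weight at most $k$. Define $\partial f=f'u_1$ for $f\in\cB$, and $\partial u_j=u_{j+1}$. Then $\eps\partial$ is a derivation of $\cD$. It commutes with the \emph{evaluation} homomorphism $\cD\to\Lambda[[z,\eps]]$ given by $\rho\mapsto R$ and $u_j\mapsto\partial^j\log U$. Finally, put
\[
\chi=\frac{1-(2g-2)\rho}{1+2\rho},\qquad\rho_*=\frac1{2g-2},\qquad z_*=\frac{(2g-2)^{2g-2}}{(2g-1)^{2g-1}}.
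\]
We have $\big(\log\frac{\rho}{(1+\rho)^{2g-1}}\big)'=\chi$, $\chi(\rho_*)=0$ and $\chi'(\rho_*)=-2\mA$.

\subsection{Reducing the system to one equation}

We eliminate all unknowns except $U$. Only one coefficient of the resulting equation has to be known explicitly.

\begin{proposition}\label{prop:string}
There are $\Phi_l\in\cB[u_1,u_2,\dots]$, of weight at most $2l$, such that after evaluation
\begin{equation}\label{eq:string}
\log\frac{R}{z(1+R)^{2g-1}}=\sum_{l\ge1}\eps^{2l}\Phi_l.
\end{equation}
The coefficient of $u_2$ in $\Phi_1$ takes the value $\mB$ at $\rho=\rho_*$.
\end{proposition}

\begin{proof}
Let $\eta=(1+w)(1+\rho)$. We solve \eqref{eq:system} in $\cD$ from the initial values $r_0=1$ and $s_0=\Omega\rho(1+\rho)$, in the form
\[
r_i=r_{i-1}\eta_i,\qquad s_i=s_{i-1}/\tilde\eta_i,\qquad\eta_i\equiv\tilde\eta_i\equiv\eta\pmod\eps.
\]
Suppose that $r_{i-1}$ and $s_{i-1}$ have been constructed. Since $\partial s_0=u_1s_0$, the ratio $(e^{-2\eps\partial}s_{i-1})/s_{i-1}$ lies in $\cD$ and equals $1$ at $\eps=0$. The second equation of \eqref{eq:system} becomes
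\begin{equation}\label{eq:eta}
\tilde\eta_i=1+tw\,\frac{e^{-2\eps\partial}s_{i-1}}{s_{i-1}}\cdot\frac{\tilde\eta_i+r_{i-1}s_{i-1}}{e^{-2\eps\partial}\tilde\eta_i}.
\end{equation}
At $\eps=0$, this is the true identity $\eta=1+w+ws_0/\eta$. At order $\eps^k$, the coefficient $[\eps^k]\tilde\eta_i$ occurs linearly, with the factor $1+ws_0/\eta^2=(1+2\rho)/(1+\rho)$, which is a unit of $\cB$. The other terms involve only earlier coefficients and have weight at most $k$. So \eqref{eq:eta} determines $\tilde\eta_i\in\cD$. The first equation of \eqref{eq:system} then gives $\eta_i\in\cD$, with $\eta_i\equiv\eta$.

Now consider the solution in Proposition \ref{prop:system}. By Corollary \ref{cor:tone}, its ratios $s_{i-1}/s_i$ lie in $\Lambda[[z,\eps]]$ and equal $(1+w)(1+R_0)$ at $\eps=0$. They satisfy \eqref{eq:eta}, which determines them in the same way. Hence that solution is the evaluation of the one just constructed. Its boundary condition says that $U=w^{-g}x\prod_i\eta_i\tilde\eta_i$. Equivalently, the left side of \eqref{eq:string} is the evaluation of
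\[
\Phi=\sum_{i=1}^g\log(\eta_i\tilde\eta_i/\eta^2)\in\cD.
\]
This left side is even in $\eps$, and so are the evaluations of $\rho$ and the $u_j$. Taking even parts proves \eqref{eq:string} with $\Phi_l=[\eps^{2l}]\Phi$.

To find the coefficient of $u_2$, we linearize. For $F\in\cD$, put
\[
\widehat F=F_0'+\sum_{k\ge1}\zeta^k\,[u_k]F_k\in\cB[[\zeta]].
\]
The bound on weights gives $\widehat{FK}=F_0\widehat K+K_0\widehat F$, $\widehat{\eps\partial F}=\zeta\widehat F$ and $\widehat t=0$. Let $\phi_i=\widehat r_i/(r_i|_{\eps=0})$ and $\psi_i=\widehat s_i/(s_i|_{\eps=0})$. Then $(\phi_0,\psi_0)=(0,1)$, and
\[
[u_2]\Phi_1=[\zeta^2]\widehat\Phi=-[\zeta^2](\psi_g-\phi_g).
\]
Applying the hat to \eqref{eq:system} gives
\[
\phi_i=\ell_+\phi_{i-1}+\kappa\psi_i,\qquad\psi_{i-1}=\ell_-\psi_i+\kappa\phi_{i-1},
\]
where $\kappa=\rho/(1+\rho)$, $\beta=1-1/\eta$ and $\ell_\pm=1+\kappa+\beta(e^{\pm2\zeta}-1)$. With $\ell=\sqrt{\ell_+\ell_-}$, this means that
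\[
\binom{\phi_i}{\psi_i}=\sqrt{\frac{\ell_+}{\ell_-}}\;Q\binom{\phi_{i-1}}{\psi_{i-1}},\qquad Q=\frac1\ell\begin{pmatrix}\ell^2-\kappa^2&\kappa\\-\kappa&1\end{pmatrix}.
\]
The matrix $Q$ has determinant $1$ and trace $\tau=\ell+(1-\kappa^2)/\ell$. Hence $Q^g=\mC_g(\tau)Q-\mC_{g-1}(\tau)I$, where $\mC_m(2\cos\vartheta)=\sin m\vartheta/\sin\vartheta$. Therefore
\[
\psi_g-\phi_g=(\ell_+/\ell_-)^{g/2}\,\Xi(\ell),\qquad\Xi(\ell)=\frac{1-\kappa}{\ell}\,\mC_g(\tau)-\mC_{g-1}(\tau).
\]

Now set $\rho=\rho_*$, so that $\kappa=1/(2g-1)$ and $\beta=(g+(g-1)\lambda)/(2g-1)$. Then
\[
\ell=\frac{2g}{2g-1}+\frac{g^2-(g-1)^2\lambda^2}{g(2g-1)}\,\zeta^2+\cO(\zeta^4).
\]
At $\zeta=0$, we have $\tau=2$, $d\tau/d\ell=1/g$ and $(1-\kappa)/\ell=(g-1)/g$. At $\tau=2$, the polynomial $\mC_m$ has value $m$ and derivative $(m^3-m)/6$. So at $\zeta=0$ we get $\Xi=0$ and
\[
\frac{d\Xi}{d\ell}=\frac{(g-1)(2g-1)}{6g}-\frac{(g-1)(2g-1)}{2g}=-\frac{(g-1)(2g-1)}{3g}.
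\]
It follows that $\psi_g-\phi_g=-\mB\zeta^2+\cO(\zeta^3)$, which completes the proof.
\end{proof}

\subsection{Isolating the most singular terms}

In this subsection, we identify $\cB[\chi^{-1}]$ with a subring of $\Lambda[[z]]$ by $\rho\mapsto R_0$. On this subring $\partial f=f'/\chi$, and $\partial\log U_0=1/\chi$. We say that an element has \emph{order at most $m$} if it lies in $\chi^{-m}\cB$. The operator $\partial$ raises the order by at most $2$. Write
\[
U=U_0e^v,\qquad v=\sum_{k\ge1}\eps^{2k}v_k,\qquad v_0=\log U_0.
\]

\begin{lemma}\label{lem:poles}
For $k\ge1$, the series $v_k$ has order at most $5k-1$, and the value of $\chi^{5k-1}v_k$ at $\rho_*$ is $\gamma_k=\mA^{-1}(2\mA^2\mB)^ka_k$.
\end{lemma}

\begin{proof}
Taylor's formula gives $f(R)=\sum_{j\ge0}f^{(j)}v^j/j!$ for $f\in\cB$, where $f^{(j)}$ carries $j$ primes. In the same way, the left side of \eqref{eq:string} is $\sum_{j\ge1}\chi^{(j-1)}v^j/j!$. Assume the lemma for $v_1,\dots,v_{k-1}$, and take the coefficient of $\eps^{2k}$ in \eqref{eq:string}. On the left, the terms with $j\ge3$ have order at most $5k-3$.

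On the right, consider a monomial $\eps^{2l}f\,u_{j_1}\cdots u_{j_p}$, where $j_1+\dots+j_p\le2l$. For $0\le i<k$, the coefficient of $\eps^{2i}$ in the evaluation of $u_j$ is $\partial^jv_i$, which has order at most $5i+2j-1$. The coefficient of $\eps^{2i}$ in $f(R)$ has order at most $\max(5i-1,0)$. So the contribution of the monomial has order at most
\[
5(k-l)+2(j_1+\dots+j_p)-p.
\]
This is at most $5k-3$ unless $l=p=1$ and $j_1=2$. In that case it is $5k-2$, and the order drops if a positive power of $\eps$ is taken from $f(R)$. Consequently
\[
\chi v_k+\frac{\chi'}2\sum_{i=1}^{k-1}v_iv_{k-i}-([u_2]\Phi_1)\,\partial^2v_{k-1}\in\chi^{3-5k}\cB,
\]
and $v_k$ has order at most $5k-1$.

Multiply the last display by $\chi^{5k-2}$ and set $\rho=\rho_*$. We have $\partial v_0=\chi^{-1}$, $\partial\chi^{-m}=-m\chi'\chi^{-m-2}$ and $\chi'(\rho_*)=-2\mA$. Hence $\gamma_1=2\mA\mB$, and for $k\ge2$,
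\[
\gamma_k=\mA\sum_{i=1}^{k-1}\gamma_i\gamma_{k-i}+4\mA^2\mB(5k-6)(5k-4)\gamma_{k-1}.
\]
After the stated rescaling, this is the recursion for $a_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:moments}]
By \cite[Theorem VI.6]{FS}, the series $R_0$ continues analytically to a $\Delta$-domain at its only dominant singularity $z_*$. This singularity is of square root type, and $R_0(z_*)=\rho_*$. As $R_0$ has positive coefficients, $|R_0|<\rho_*\le\frac12$ at all other points of the disc $|z|\le z_*$. So $1+R_0$, $1+2R_0$ and $\chi$ have no zeros in a possibly smaller $\Delta$-domain. Since $\partial(\chi^2)=2\chi'$, we have $\chi\sim2\sqrt{\mA(1-z/z_*)}$ as $z\to z_*$. The transfer theorem \cite[Theorem VI.4]{FS} now gives, for $f\in\cB$ and $m\ge1$,
\begin{equation}\label{eq:transfer}
[z^n]\,f\chi^{-m}=\big(f(\rho_*)+o(1)\big)\frac{n^{m/2-1}z_*^{-n}}{(4\mA)^{m/2}\,\Gamma(m/2)}.
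\end{equation}
Here $f$ is a finite $\Lambda$-linear combination of functions of $\rho$ alone, so the limit is taken in a finite-dimensional subspace of $\Lambda$. Applied to $\partial U_0=U_0/\chi$, this gives
\begin{equation}\label{eq:Tn}
nT_n\sim\frac{\rho_*(1+\rho_*)}{2\sqrt{\pi\mA}}\,n^{-3/2}z_*^{-n}=\frac{g\sqrt{2g-1}}{4\sqrt\pi\,(g-1)^{5/2}}\,n^{-3/2}z_*^{-n}.
\end{equation}

By Lemma \ref{lem:poles}, $[\eps^{2k}]U-U_0v_k$ has order at most $5k-2$. Thus \eqref{eq:transfer}, \eqref{eq:Tn} and \eqref{eq:S} yield
\[
n^{-5k/2}\,\frac{[\eps^{2k}]c_n(e^\eps,w)}{c_n(1,w)}\longrightarrow\frac{\sqrt\pi\,(4\mA)^{1-5k/2}\gamma_k}{\Gamma((5k-1)/2)}=\big(\mB\sqrt{2/\mA}\big)^k\,\frac{\E[S^{2k}]}{(2k)!}.
\]
To pass from $c_n$ to $H_{n,1}$, we multiply by $n\{1\}P(1)/(\{n\}P(t))$. This is an even series in $\eps$ with constant term $1$. Its coefficient of $\eps^{2i}$ is $\cO(n^{2i})$ in a finite-dimensional subspace of $\Lambda$ independent of $n$. Since $2i<5i/2$ for $i\geq1$, the limit is unchanged.
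\end{proof}

For the local statements we use an elementary observation. Let $\mu_n$ be symmetric measures, each carried by one coset of $2\bZ$ and nonincreasing on the positive half of that coset. Suppose that, after division by $L_n\to\infty$, they converge weakly to $c$ times the law of $S$. Then, for $k$ in the coset,
\begin{equation}\label{eq:local}
L_n\,\mu_n(k)\to2c\,\mathsf f(x)\qquad\text{whenever }k/L_n\to x\ne0.
\end{equation}
Indeed, for $0<\delta<x$, the value $\mu_n(k)$ lies between its averages over the points of the coset in $[k,k+\delta L_n]$ and in $[k-\delta L_n,k]$. Letting $n\to\infty$ and then $\delta\to0$ proves \eqref{eq:local}.

\begin{proof}[Proof of Theorem \ref{thm:columns}]
Formula \eqref{eq:product} was proved in Section 3. The odd conditional moments vanish by \eqref{eq:lefschetz}, and
\[
n^{-5k/2}\,\E[X_{n,1}^{2k}\mid Y_{n,1}=j]=\binom{2N}{N+j}^{-1}[w^{N+j}]\,m_{k,n}(w)(1+w)^{2N}.
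\]
Define $w_*>0$ by $(w_*-1)/(w_*+1)=\upsilon/(g-1)$. For fixed $a\in\bZ$ and $b\ge0$,
\[
\binom{2N}{N+j}^{-1}\binom{2N-b}{N+j-a}\longrightarrow\frac{w_*^a}{(1+w_*)^b}.
\]
The functions $w^a(1+w)^{-b}$ span $\Lambda$. By Theorem \ref{thm:moments}, the conditional moment therefore tends to the value of $(\mB\sqrt{2/\mA})^k\E[S^{2k}]$ at $w_*$, which is $\sigma_\upsilon^{2k}\E[S^{2k}]$. The law of $S$ is determined by its moments, so the conditional laws converge. The last assertion follows from \eqref{eq:lefschetz} and \eqref{eq:local} with $c=1$.
\end{proof}

The convergence just proved holds along every sequence $j=o(n)$, so it is uniform for $|j|\le n^{2/3}$. By \eqref{eq:product}, the other values of $Y_{n,1}$ have total probability $o(1)$. Summing over $j$, we obtain the following consequence. If $t=\exp(\mathrm i\xi_1n^{-5/4})$ with $\xi_1$ a fixed real number, and $l/n\to1$, then uniformly for $|w|=1$,
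\begin{equation}\label{eq:charone}
\frac{H_{l,1}(t,w)}{b_{l,1}}=\E[e^{\mathrm i\xi_1\sigma S}]\,(\Omega/4)^{(g-1)(l-1)}+o(1).
\end{equation}

\subsection{Changing the degree}\label{sub:degree}

Put $V=(g/(g-1))^2$. It remains to show that each additional unit of degree multiplies the Hodge polynomial by about $V$.

\begin{proposition}\label{prop:degree}
Let $n$ and $d$ be as in Theorem \ref{thm:main}, and fix real numbers $\xi_1,\xi_2$. Let $t=\exp(\mathrm i\xi_1n^{-5/4})$, and let $w$ be either $\exp(\mathrm i\xi_2n^{-1/2})$ or $-1$. Then
\[
H_{n,d}(t,w)=V^{d-1}\big(H_{n,1}(t,w)+o(b_{n,1})\big).
\]
\end{proposition}

We first deduce the main theorem from this proposition.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The case $t=w=1$ gives $b_{n,d}\sim V^{d-1}4^NT_n$, so (2) follows from \eqref{eq:Tn}. For $w=\exp(\mathrm i\xi_2n^{-1/2})$, the proposition and \eqref{eq:charone} give
\[
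H_{n,d}(t,w)/b_{n,d}\to\E[e^{\mathrm i\xi_1\sigma S}]\,e^{-(g-1)\xi_2^2/4}.
\]
L\'evy's continuity theorem yields (1). For $w=-1$, the same ratio tends to $0$. The parity of $Y_{n,d}$ determines that of $X_{n,d}$. Hence the restriction of the Betti distribution to either parity, after division by $\sigma n^{5/4}$, converges to half the law of $S$. Now (3) follows from \eqref{eq:lefschetz} and \eqref{eq:local} with $c=\frac12$.
\end{proof}

To prove the proposition, we return to the quantum torus. Set $c_0=1$, and define $\omega_{n,d}$ for $n,d\geq1$ by
\[
\log A_\mu=\sum_{d/n=\mu}\frac{\omega_{n,d}}{\{n\}}\,e_{n,d}.
\]
If $\gcd(n,d)=1$, then $\omega_{n,d}=\{n\}f_{n,d}$. In particular $\omega_{n,1}=c_n$. By a \emph{weight} in the next lemma, we mean a rational number in $(0,1]$ times a product of ratios $\{a\}/\{b\}$ with integers $|a|\le b\le n$ and $b\geq1$.

\begin{lemma}\label{lem:wall}
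For $n\ge1$ and $d\ge2$,
\begin{equation}\label{eq:wall}
\omega_{n,d}=\sum_{0\le m<n/d}\frac{\{n-(2d-1)m\}}{\{n-m\}}\,c_m\,\omega_{n-m,d-1}+\mathsf R_1-\mathsf R_2.
\end{equation}
Here $\mathsf R_1$ is a weighted sum of products $c_m\prod_{i=1}^k\omega_{n_i,d_i}$ with $(m,1)+\sum(n_i,d_i)=(n,d)$, and $\mathsf R_2$ is a weighted sum of products $\prod_{i=1}^k\omega_{n_i,d_i}$ with $\sum(n_i,d_i)=(n,d)$. In both sums, $k\ge2$ and $0<d_i/n_i\le d/n$, and each sequence $(n_1,\dots,n_k)$ occurs at most once.
\end{lemma}

\begin{proof}
Write $\bar e_{n,d}=e_{n,d-1/2}$. Equation \eqref{eq:three}, with $s(x)=U(tx)$, says that
\[
A_{(0,\infty)}^{-1}\,(\bar e_{0,0}+\bar e_{0,1})\,A_{(0,\infty)}=L:=\bar e_{0,0}+\sum_{m\ge0}c_m\bar e_{m,1}.
\]
All indices in this proof are nonnegative, so every coefficient of a product is a finite sum. For $\mu>0$, put
\[
L_\mu=A_{(0,\mu]}\,L\,A_{(0,\mu]}^{-1}=A_{(\mu,\infty)}^{-1}(\bar e_{0,0}+\bar e_{0,1})A_{(\mu,\infty)}.
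\]
Call $j-l\mu$ the \emph{$\mu$-height} of $(l,j)$, or of $\bar e_{l,j}$. The second expression shows that all terms of $L_\mu-\bar e_{0,0}$ have positive $\mu$-height. If $(l,j)$ has $\mu$-height $\delta$, then
\begin{equation}\label{eq:ad}
[\log A_\mu,\bar e_{l,j}]=\sum_{d'/n'=\mu}\frac{\{(2\delta-1)n'\}}{\{n'\}}\,\omega_{n',d'}\,\bar e_{l+n',j+d'}.
\end{equation}
In particular, conjugation by $A_\mu$ preserves $\mu$-heights.

Let $\theta=d/n$. We compute the coefficient of $\bar e_{n,d}$ on both sides of
\[
A_\theta^{-1}L_\theta A_\theta=A_{(0,\theta)}\,L\,A_{(0,\theta)}^{-1}.
\]
On the left, only $\bar e_{0,0}$ contributes, because $(n,d)$ has $\theta$-height $0$. By \eqref{eq:ad}, the coefficient is $\sum_{k\ge1}\frac1{k!}\sum\prod_{i=1}^k\omega_{n_i,d_i}$, where the inner sum is over ordered decompositions of $(n,d)$ into vectors of slope $\theta$. This has the form $\omega_{n,d}+\mathsf R_2$.

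On the right, we conjugate $L$ successively by the $A_\mu$ with $\mu<\theta$, in increasing order. Only finitely many slopes affect the terms with indices at most $(n,d)$. The result after the step at $\mu$ is $L_\mu$. Its terms other than $\bar e_{0,0}$ have positive $\mu$-height, so they arise only from terms of positive $\mu$-height. Hence the coefficient is a sum over sequences $(m,1),(n_1,d_1),\dots,(n_k,d_k)$ with sum $(n,d)$, subject to two conditions. The slopes $\mu_i=d_i/n_i$ satisfy $0<\mu_1\le\dots\le\mu_k<\theta$, and the $\mu_i$-height $\delta_i$ of the partial sum
\[
(l_i,j_i)=(m,1)+(n_1,d_1)+\dots+(n_i,d_i)
\]
is positive. By \eqref{eq:ad}, such a sequence contributes
\[
c_m\prod_{i=1}^k\frac{\{(2\delta_i-1)n_i\}}{\{n_i\}}\,\omega_{n_i,d_i},
\]
divided by the factorials of the multiplicities of its slopes.

Since the slopes increase, $\delta_i\le1$, so the coefficient of this product is a weight. The inequalities $0<j_i-l_id_i/n_i\le1$, together with $l_i\ge n_i$, leave at most one value of $d_i$ once $(l_i,j_i)$ and $n_i$ are known. Working backwards from $i=k$, we see that $(n_1,\dots,n_k)$ determines the sequence. There is no sequence with $k=0$, as $d\ge2$. For $k=1$, both conditions reduce to $m<n/d$, which gives the sum displayed in \eqref{eq:wall}. The remaining sequences make up $\mathsf R_1$.
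\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:degree}]
We may assume that $d\ge2$. Put $\theta=d/n$, so that $d\sqrt\theta\to0$. Implied constants depend only on $g,\xi_1,\xi_2$. For large $n$ we have $n|\arg t|\le\pi/2$. The ratios in Lemma \ref{lem:wall} are then ratios of sines, or their limits if $t=1$, and
\begin{equation}\label{eq:sines}
\Big|\frac{\{a\}}{\{b\}}\Big|\le1,\qquad\Big|1-\frac{\{a\}}{\{b\}}\Big|\le\frac\pi2\cdot\frac{b-a}b\qquad(|a|\le b\le n,\ b\geq1).
\end{equation}

Let $x_*=4^{1-g}z_*$. By Corollary \ref{cor:tone}, $\sum_{m\ge0}c_m(1,1)x_*^m=(1+2\rho_*)^2=V$. So $p_m=c_m(1,1)x_*^m/V$ is a probability distribution on $m\ge0$. By \eqref{eq:Tn}, $p_m\sim Km^{-3/2}$ for some $K>0$. Put $K_1=\sup_m m^{3/2}p_m$ and $\varphi_m=c_m(t,w)/c_m(1,1)$, so that $|\varphi_m|\le1$.

Call $(l,j)$ \emph{admissible} if $l\le n$ and $1\le j\le l\theta$, and for such pairs put
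\[
W_{l,j}=l^{3/2}x_*^lV^{-j}\,\frac{4^g\,\omega_{l,j}}{P(t)}.
\]
The quotient is formed before $t$ and $w$ are specialized. It is a rational function regular at our point, by \eqref{eq:U}, \eqref{eq:wall} and induction on $j$. For coprime pairs, \eqref{eq:coprime} gives
\begin{equation}\label{eq:W}
W_{l,j}=l^{3/2}p_l\cdot\frac{\{l\}}{l\{1\}}\cdot\frac{H_{l,j}(t,w)}{V^{j-1}b_{l,1}}.
\end{equation}
In particular $|W_{l,1}|\le K_1$.

\medskip\noindent\textbf{Step 1: a linear recursion.} Let $(l,j)$ be admissible with $j\ge2$. Suppose that $|W_{l',j'}|\le2K_1$ for all admissible pairs with $j'<j$. We claim that
\begin{equation}\label{eq:linear}
W_{l,j}=\sum_{0\le m<l/j}p_m\varphi_mW_{l-m,j-1}+\cO(\sqrt\theta).
\end{equation}
Apply \eqref{eq:wall} to $(l,j)$. Every $\omega$ on its right side has an admissible index with second entry less than $j$. After normalization, the first sum in \eqref{eq:wall} is the sum in \eqref{eq:linear} with the extra factors
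\[
\Big(\frac l{l-m}\Big)^{3/2}\,\frac{\{l-(2j-1)m\}}{\{l-m\}}=1+\cO(jm/l).
\]
Removing them costs $\cO\big(\frac jl\sum_{m<l/j}mp_m\big)=\cO(\sqrt{j/l})=\cO(\sqrt\theta)$.

The weights have modulus at most $1$ by \eqref{eq:sines}, and $|P(t)|\le4^g$. Also, admissible pairs have first entry at least $1/\theta$. So the normalized contribution of $\mathsf R_1$ and $\mathsf R_2$ is at most a constant times
\[
l^{3/2}\sum_{k\ge2}\ \sum_{\substack{m+n_1+\dots+n_k=l\\m\geq0,\ n_i\ge1/\theta}}p_m\prod_{i=1}^k\frac{2K_1}{n_i^{3/2}}.
\]
One of the $k+1$ parts is at least $l/(k+1)$, and its factor is $\cO((k+1)^{3/2}l^{-3/2})$. Sum freely over the other parts. A sum over $m$ gives at most $1$, and each sum over an $n_i$ gives at most $C\sqrt\theta$ for a constant $C$. At least $k-1$ sums of the second kind occur. For large $n$, the total is therefore
\[
\cO\Big(\sum_{k\ge2}(k+1)^{5/2}(C\sqrt\theta)^{k-1}\Big)=\cO(\sqrt\theta).
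\]
This proves \eqref{eq:linear}.

By induction on $j$, it follows that $|W_{l,j}|\le K_1+\cO(j\sqrt\theta)\le2K_1$ for large $n$, since $j\le d$. Hence \eqref{eq:linear} holds for all admissible pairs with $j\ge2$.

\medskip\noindent\textbf{Step 2: iteration.} Let $m_1,\dots,m_{d-1}$ be independent with law $(p_m)$, and let $\Sigma$ be their sum. For $u\ge1$,
\[
\Prob[\Sigma\ge u]\le d\,\E[\min(1,m_1/u)]=\cO(du^{-1/2}).
\]
Thus $\Prob[\Sigma\ge n/d]=\cO(d\sqrt\theta)$, and $\Sigma/n\to0$ in probability. Iterate \eqref{eq:linear} $d-1$ times, starting from $(n,d)$. When $\Sigma<n/d$, all the restrictions $m<l/j$ met along the way are satisfied. Therefore
\begin{equation}\label{eq:iterated}
W_{n,d}=\E\big[\varphi_{m_1}\cdots\varphi_{m_{d-1}}W_{n-\Sigma,1}\,;\ \Sigma<n/d\big]+\cO(d\sqrt\theta).
\end{equation}

By \eqref{eq:W} and \eqref{eq:charone}, $W_{l,1}-W_{n,1}\to0$ whenever $l/n\to1$. If $w=-1$, then also $W_{n,1}\to0$, so \eqref{eq:iterated} gives $W_{n,d}\to0$.

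Now let $w=\exp(\mathrm i\xi_2n^{-1/2})$. By \eqref{eq:U}, \eqref{eq:product} and Theorem \ref{thm:moments}, $\varphi_m$ is a value of the characteristic function of a centered pair with variances $\cO(m^{5/2})$ and $\cO(m)$. Hence $|1-\varphi_m|=\cO(m/n)$ for $m\le n$, and the product of the $\varphi_{m_i}$ in \eqref{eq:iterated} is $1+\cO(\Sigma/n)$.

In both cases, bounded convergence gives $W_{n,d}-W_{n,1}\to0$. Since $n^{3/2}p_n\to K$ and $\{n\}/(n\{1\})\to1$, the proposition follows from \eqref{eq:W}.
\end{proof}

\section{Discussion of possible extensions}

\begin{enumerate}
\item Theorem \ref{thm:main} says nothing when the distance from $d$ to $n\bZ$ is of order $n^{1/3}$ or larger. In that range the accumulated error $d\sqrt{d/n}$ in \eqref{eq:iterated} no longer tends to zero. We do not know whether the law of $S$ persists when $d/n$ tends to an irrational number.

\item The local estimates exclude $x=0$, because monotonicity gives no upper bound at the mode. A bound on $H_{n,1}(t,w)$ over the whole circle $|t|=1$ might close this gap.

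\item The Higgs moduli spaces considered in \cite{HRV} are not treated here. Their Betti numbers are not symmetric, and the system \eqref{eq:system} does not apply to them.

\item Iterating \eqref{eq:system} expresses $c_n$ as a sum over weighted trees, which makes the appearance of a branching random walk plausible. For $g=2$, the number $T_n=2(3n)!/((n+1)!(2n+1)!)$ also counts rooted nonseparable planar maps with $n+1$ edges \cite{Tutte}. It would be interesting to find a basis of the cohomology of $\cN_{n,1}$ that explains these facts.
\end{enumerate}

\end{document}
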